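\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lb}{\lambda}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\Large\bf Elementary Resolution of the Eigenproblem for a Cell Population Structured by Age and Molecular Content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M.~Doumic's theorem on the existence and uniqueness of eigenelements for a cell division equation with two structuring variables. The eigenvalue is the point at which one numerical series, the discounted sum of all generations, starts to diverge. The same series gives the direct and the adjoint eigenfunction. The proof needs no regularised problem, no compact operator and no Krein--Rutman or fixed point theorem, and it applies to bounded measurable division kernels. Two clauses of the original statements are false as printed: the $\C^1_b$ regularity, and the normalisation of the adjoint solution when no positivity is assumed. We give counterexamples to these clauses and conditions under which they hold, and we prove all the rest under weaker assumptions.
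\end{abstract}

\noindent{\bf AMS subject classification:} 35P05 - 45C05 - 92D25

\medskip
\noindent{\bf Keywords:} structured populations, cell division, eigenproblem, Malthus parameter, Neumann series.

\section{Introduction}

\subsection{The Model and Link with Earlier Work}

The time at which a cell divides depends on its age $a$, and also on quantities that it shares between its daughters, such as its content $x$ in some protein. Doumic \cite{D} studied the corresponding equation
\[
\p_t n+\p_a n+\p_x(\Gamma n)+Bn=0,\qquad n(t,0,x)=2\iint b(a,x,y)\,n(t,a,y)\,dy\,da .
\]
The content grows at speed $\Gamma(a,x)$, and a cell of age $a$ and content $y$ produces daughters of content $x$ at rate $2b(a,x,y)$. The division rate is $B(a,y)=\int b(a,x,y)\,dx$. The main result of \cite{D}, stated there as Theorems 2.1--2.3, is the existence and uniqueness of the growth rate, the stable profile and the adjoint eigenfunction.

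The proof in \cite{D} reduces the problem to an equation $f=\G_\lb f$ for the newborn cells. The operator $\G_\lb$ is regularised to make it strictly positive, and the Ascoli and Krein--Rutman theorems are applied. Then $\lb$ is adjusted, the regularisation is removed, and the construction is repeated for the adjoint. This scheme was adapted to related models in \cite{CCF,O}. Another route studies the spectral radius of $\G_\lb$ as a function of $\lb$ without regularising \cite{H,PR,FDG}. In \cite{FDG} it requires compactness, a form of irreducibility and uniform exponential decay in age. Both routes rest on the spectral theory of compact positive operators. Series expansions of eigenfunctions appear in \cite{M} for a size-structured model, and in \cite{OKC} under an assumed spectral gap.

We keep the reduction of \cite{D} and replace the whole spectral part by three short lemmas on the series $\sum_n\G_\lb^n1$. The only result of functional analysis we use is that a bounded sequence in $L^2$ has a weakly convergent subsequence.

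Several ideas are borrowed. Normalising a resolvent where it blows up is the classical way to produce a positive eigenvector \cite{Bo,K}. Closest to us is the abstract theory of \cite{FGM}, which combines it with weak compactness and an adjoint subsolution. Defining an eigenvalue by the divergence of a series is standard for nonnegative kernels \cite{Nu}. The uniqueness argument is the usual one for Jentzsch's theorem \cite{J}. What we add is the explicit subsolution of Lemma~\ref{lem:div}, which absorbs the degeneracy of the model, and the organisation of the proof around one series in the parameter $\lb$, which serves both eigenproblems.

\subsection{The Direct and Adjoint Eigenproblems}

Fix $x_M>0$ and set $I=[0,x_M]$. We assume throughout that, for some $\beta>0$,
\begin{gather}
\Gamma,\ \p_x\Gamma\in\C(\R_+^2),\qquad \Gamma(a,0)=0,\qquad \Gamma(a,x)\le0\ \text{ for }x\ge x_M, \label{as:G}\\
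b\ \text{is Borel},\qquad 0\le b\le\beta,\qquad b(a,x,y)=0\ \text{ for }x>y. \label{as:b}
\end{gather}
The direct problem, restricted as in \cite{D} to contents below $x_M$, is
\begin{equation}\label{eq:N}
\left\{\begin{array}{l}
\p_aN+\p_x(\Gamma N)+(\lb+B)N=0,\qquad a\ge0,\ x\ge0,\\[1mm]
N(0,x)=2\iint b(a,x,y)N(a,y)\,dy\,da,\\[1mm]
N\ge0,\qquad N=0\ \text{ for }x\ge x_M,\qquad \iint N=1 .
\end{array}\right.
\end{equation}
The adjoint problem asks for a bounded function $\phi\ge0$ such that
\begin{gather}
-\p_a\phi-\Gamma\p_x\phi+(\lb+B)\phi=2\int b(a,y,x)\phi(0,y)\,dy,\qquad a\ge0,\ x\ge0, \label{eq:phi}\\
\iint N\phi=1. \label{eq:norm}
\end{gather}
For this problem we assume
\begin{equation}\label{as:supp}
b(a,x,y)=0\quad\text{for }y>x_M .
\end{equation}
These values of $b$ play no role in \eqref{eq:N}.

Let $X_{a,x}(s)$ be the characteristic through $(a,x)$, that is, the solution of $X'=\Gamma(s,X)$ with $X(a)=x$. By \eqref{as:G} it exists for all $s\ge a$. We write
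\[
X(a,z)=X_{0,z}(a),\qquad J(a,z)=\p_zX(a,z)=e^{\int_0^a\p_x\Gamma(s,X(s,z))\,ds}.
\]
The map $(a,z)\mapsto(a,X(a,z))$ is a $\C^1$ diffeomorphism from $\R_+\times I$ onto
\[
D=\{(a,x):\ 0\le x\le X(a,x_M)\}\subset\R_+\times I .
\]
Solutions are Borel functions that are locally absolutely continuous along each characteristic, and $\p_a+\Gamma\p_x$ is the derivative along these curves. This includes all $\C^1$ solutions.

\subsection{Reduction to an Integral Equation Along the Characteristics}

A cell born with content $z\in I$ has survival probability and mean lifetime
\[
S(a,z)=e^{-\int_0^aB(s,X(s,z))\,ds},\qquad T(z)=\int_0^\infty S(a,z)\,da .
\]
For $\lb\in\R$ and $x,z\in I$ we set
\begin{gather*}
k_\lb(x,z)=2\int_0^\infty e^{-\lb a}\,b\big(a,x,X(a,z)\big)\,S(a,z)\,da\in[0,\infty],\\
\G_\lb f(x)=\int_Ik_\lb(x,z)f(z)\,dz,\qquad \G_\lb^*\psi(z)=\int_Ik_\lb(x,z)\psi(x)\,dx .
\end{gather*}
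The following reduction is that of \cite{D}. We include its proof.

\begin{lemma}\label{lem:red}
(i) Let $\lb\in\R$. Apart from the condition $\iint N=1$, problem \eqref{eq:N} is equivalent to
\begin{equation}\label{form:N}
N\big(a,X(a,z)\big)J(a,z)=f(z)e^{-\lb a}S(a,z)\quad(z\in I),\qquad N=0\ \text{ outside }D,
\end{equation}
where $f\ge0$ and $f=\G_\lb f$. In this case $N(a,x)=0$ for $x\ge X(a,x_M)$.

(ii) Let $\lb>0$ and assume \eqref{as:supp}. The bounded solutions of \eqref{eq:phi} are the functions
\begin{equation}\label{form:phi}
\phi(a,x)=\int_a^\infty h\big(s,X_{a,x}(s)\big)\,e^{-\int_a^s[\lb+B(r,X_{a,x}(r))]\,dr}\,ds,
\end{equation}
where $h(a,x)=2\int_Ib(a,y,x)\psi(y)\,dy$, and $\psi$ is bounded with $\psi=\G_\lb^*\psi$. In this case $\phi(0,\cdot)=\psi$ on $I$.
\end{lemma}

\begin{proof}
(i) Along a characteristic the equation reads $N'=-(\lb+B+\p_x\Gamma)N$. In $D$ this is \eqref{form:N}, with $f=N(0,\cdot)$. A characteristic outside $D$, followed backwards, meets $\{x>x_M\}$, so $N$ vanishes on it. For $x\in I$, the substitution $y=X(a,z)$ turns the birth condition into $f=\G_\lb f$. For $x>x_M$ both sides of that condition vanish. Finally $k_\lb(x_M,z)=0$ for $z<x_M$, since then $X(a,z)<x_M$. So $f=\G_\lb f$ forces $f(x_M)=0$, and $N$ vanishes on the curve $x=X(a,x_M)$.

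(ii) By \eqref{as:b} and \eqref{as:supp}, the right-hand side of \eqref{eq:phi} is $h$, with $\psi=\phi(0,\cdot)|_I$. Along a characteristic the equation reads $\phi'=(\lb+B)\phi-h$. Since $h$ is bounded and $\lb>0$, its only bounded solution is \eqref{form:phi}. On $\{0\}\times I$ this solution equals $\G_\lb^*\psi$, which gives the condition on $\psi$.
\end{proof}

For $0<\mu\le\lb$ we have
\begin{gather}
0\le k_\lb\le\frac{2\beta}{\lb},\qquad 0\le k_\mu-k_\lb\le2\beta\Big(\frac1\mu-\frac1\lb\Big), \label{est:1}\\
k_\lb(x,z)\le2\beta\,T(z),\qquad 2-2\lb T\le\G_\lb^*1<2. \label{est:2}
\end{gather}
The first three bounds follow from $b\le\beta$ and $S\le1$. The last follows from $\p_aS=-B(a,X)S$ and an integration by parts:
\[
\G_\lb^*1=-2\int_0^\infty e^{-\lb a}\,\p_aS\,da=2-2\lb\int_0^\infty e^{-\lb a}S\,da .
\]

\section{Resolution of the Problem for a Bounded Division Kernel}\label{part:main}

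\subsection{Main Results}\label{sec:main}

We use two assumptions of \cite{D}. For existence, the mean lifetime must be integrable:
\begin{equation}\label{as:T}
\int_IT(z)\,dz<\infty .
\end{equation}
Note that $T$ may be unbounded, since $B(a,y)\le\beta y$ vanishes at $y=0$. For uniqueness we add
\begin{equation}\label{as:pos}
\int_0^\infty b\big(a,x,X(a,z)\big)\,da>0\qquad\text{for all }x,z\in(0,x_M).
\end{equation}

\begin{theorem}\label{th:N}
Under assumption \eqref{as:T}, problem \eqref{eq:N} has a solution $N$ for some $\lb=\lb_0\in(0,2\beta x_M]$, and $N(a,x)=0$ for $x\ge X(a,x_M)$. If $B$ is continuous on $\R_+\times I$ and $b(a,\cdot,y)$ is continuous on $[0,y]$ for all $(a,y)\in\R_+\times I$, then $N$ is continuous on $\R_+^2$ and $\C^1$ along the characteristics.
\end{theorem}

\begin{theorem}\label{th:phi}
Under assumptions \eqref{as:supp} and \eqref{as:T}, equation \eqref{eq:phi} has, for the same $\lb_0$, a bounded solution $\phi\ge0$ with $\int_I\phi(0,x)\,dx>0$. Whenever $\iint N\phi\ne0$, and in particular under assumption \eqref{as:pos}, it can be normalised by \eqref{eq:norm}.
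\end{theorem}

\begin{theorem}\label{th:uniq}
Under assumptions \eqref{as:supp}, \eqref{as:T} and \eqref{as:pos}, problem \eqref{eq:N} has exactly one solution $(\lb,N)$ with $\lb\in\R$, and problem \eqref{eq:phi}--\eqref{eq:norm} has exactly one solution $(\lb,\phi)$ with $\lb>0$. In particular the triple $(\lb_0,N,\phi)$ is unique.
\end{theorem}

Theorems 2.1--2.3 of \cite{D} make the following further assumptions:
\begin{itemize}
\item $\Gamma$ is $\C^1$ in $a$ and $\C^2$ in $x$, and $\Gamma/x>0$ near $x=0$;
\item $B$ and $\p_xB$ are continuous, and $b(a,\cdot,y)\in\C^1_b([0,y])$;
\item $b(a,x,y)=b(a,y-x,y)$, so that division conserves the content;
\item for the adjoint problem and uniqueness, $b(a,x,y)=0$ for $y\ge X(a,x_M)$;
\item for uniqueness, $B>0$ on a set $[A^*,A_1]\times(0,x_M)$.
\end{itemize}
Their conclusions go beyond ours in two respects. They assert that $N,\phi\in\C^1_b(\R_+^2)$, and that \eqref{eq:norm} can be achieved without \eqref{as:pos}. Both assertions are false under the assumptions of \cite{D}, as Propositions~\ref{prop:irr} and \ref{prop:orth} show. The proofs of the three theorems do not use these propositions.

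\subsection{The Sum Over All Generations}

In this part and the next, we assume \eqref{as:T}, and single integrals are over $I$. For $\lb>0$ we define, with values in $[0,\infty]$,
\[
u_\lb=\sum_{n\ge0}\G_\lb^n1,\qquad v_\lb=\sum_{n\ge0}(\G_\lb^*)^n1,\qquad m(\lb)=\int u_\lb=\int v_\lb .
\]
The two integrals agree term by term, by Tonelli's theorem. The number $m(\lb)$ counts a uniform cohort of newborn cells and all their descendants, a birth at time $t$ having weight $e^{-\lb t}$. The function $m$ is nonincreasing, $m\ge x_M$, and
\begin{equation}\label{eq:uv}
u_\lb=1+\G_\lb u_\lb,\qquad v_\lb=1+\G_\lb^*v_\lb .
\end{equation}

\begin{lemma}\label{lem:div}
There exists $\lb>0$ such that $m(\lb)=\infty$.
\end{lemma}

\begin{proof}
By \eqref{as:T} we can take $R$ so large that $\int(T-R)_+\le\frac1{4\beta}$ and that $w=2R-T$ has positive integral. Set $\lb=\frac1{8R}$. By \eqref{est:2},
\[
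\G_\lb^*T\le R\,\G_\lb^*1+\G_\lb^*(T-R)_+\le2R+\frac T2 .
\]
Hence, almost everywhere,
\[
\G_\lb^*w\ge2R\,(2-2\lb T)-2R-\frac T2=w .
\]
Since $\G_\lb^*$ preserves order on $L^1(I)$, we get $2R\,(\G_\lb^*)^n1\ge(\G_\lb^*)^nw\ge w$ for all $n$. So every term of the series $m(\lb)$ is at least $\frac1{2R}\int w>0$.
\end{proof}

The bound on $\G_\lb^*T$ is a Lyapunov inequality, of the kind used for non-conservative semigroups in \cite{BCGM}.

\begin{lemma}\label{lem:blow}
There exists $\lb_0\in(0,2\beta x_M]$ such that $m$ is finite on $(\lb_0,\infty)$ and $m(\lb)\to\infty$ as $\lb\downarrow\lb_0$.
\end{lemma}

\begin{proof}
Let $\lb_0=\inf\{\lb>0:\ m(\lb)<\infty\}$. Lemma~\ref{lem:div} gives $\lb_0>0$. By \eqref{est:1}, $\G_\lb^n1\le(2\beta x_M/\lb)^n$, so $\lb_0\le2\beta x_M$.

Suppose that $m(\lb_0)<\infty$, and write $u=u_{\lb_0}$. By \eqref{est:1}, for $\mu<\lb_0$ close enough to $\lb_0$,
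\[
\tfrac12+\G_\mu u\le1+\G_{\lb_0}u=u .
\]
Iterating gives $\frac12u_\mu\le u$. So $m(\mu)<\infty$, against the definition of $\lb_0$. Therefore $m(\lb_0)=\infty$. Since $k_\lb\uparrow k_{\lb_0}$ as $\lb\downarrow\lb_0$, monotone convergence gives $m(\lb)\to\infty$.
\end{proof}

\begin{lemma}\label{lem:fix}
There exist bounded functions $f,\psi\ge0$ of integral $1$ such that $f=\G_{\lb_0}f$ and $\psi=\G_{\lb_0}^*\psi$ everywhere on $I$.
\end{lemma}

\begin{proof}
For $\lb>\lb_0$, the function $f_\lb=u_\lb/m(\lb)$ has integral $1$. By \eqref{eq:uv} and \eqref{est:1},
\begin{equation}\label{eq:flb}
0\le f_\lb=\frac1{m(\lb)}+\G_\lb f_\lb\le\frac1{x_M}+\frac{2\beta}{\lb_0}.
\end{equation}
Take a sequence $\lb\downarrow\lb_0$ along which $f_\lb$ converges weakly in $L^2(I)$. Since $k_\lb$ tends uniformly to the bounded kernel $k_{\lb_0}$, the numbers $\G_\lb f_\lb(x)$ converge for every $x$. Since $1/m(\lb)\to0$, \eqref{eq:flb} shows that $f_\lb$ converges pointwise and boundedly to some $f\ge0$. Dominated convergence gives $\int f=1$ and $f=\G_{\lb_0}f$.

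The transposed kernel also satisfies \eqref{est:1} and has the same function $m$. So the same argument, applied to $v_\lb/m(\lb)$, gives $\psi$.
\end{proof}

\subsection{Proofs of the Main Theorems}

We take $\lb_0$, $f$ and $\psi$ from Lemmas~\ref{lem:blow} and \ref{lem:fix}.

\begin{proof}[Proof of Theorem~\ref{th:N}]
Define $N$ by \eqref{form:N}. Its integral is $\iint fe^{-\lb_0a}S\,dz\,da\in(0,1/\lb_0]$. We divide by this number and apply Lemma~\ref{lem:red}(i).

Under the continuity assumptions, $b(a,\cdot,y)$ is continuous at $x$ for every $y\ne x$. Dominated convergence in the birth condition shows that $f$ is continuous. By \eqref{form:N}, $N$ is continuous on $D$ and $\C^1$ along the characteristics. It vanishes for $x\ge X(a,x_M)$, so it is continuous on $\R_+^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:phi}]
Define $\phi$ by \eqref{form:phi} and apply Lemma~\ref{lem:red}(ii). Since $\phi$ is bounded, $\iint N\phi$ is finite. Under \eqref{as:pos}, $k_{\lb_0}>0$ on $(0,x_M)^2$, so
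\begin{equation}\label{eq:positive}
f>0\quad\text{and}\quad\psi>0\quad\text{on }(0,x_M).
\end{equation}
Then $N\phi$ is positive on an initial arc of every characteristic starting in $(0,x_M)$, and so $\iint N\phi>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniq}]
Let $(\lb,N_1)$ solve \eqref{eq:N}, and let $g=N_1(0,\cdot)$. The birth condition gives $0\le g\le2\beta$. Lemma~\ref{lem:red}(i) gives $g=\G_\lb g$ and $\int g>0$. By Tonelli's theorem,
\[
\int\psi\,\G_\lb g=\int\psi g=\int\psi\,\G_{\lb_0}g<\infty .
\]
If $\lb\ne\lb_0$, then by \eqref{as:pos} $k_\lb-k_{\lb_0}$ has a strict constant sign on $(0,x_M)^2$. In view of \eqref{eq:positive}, this contradicts the equality. So $\lb=\lb_0$.

Now $d=g-(\int g)f$ satisfies $d=\G_{\lb_0}d$ and $\int d=0$. We have $d_+\le\G_{\lb_0}d_+$, and both sides have the same integral against $\psi$, so they agree almost everywhere. If $\int d_+>0$, this makes $d$ positive almost everywhere, which is impossible. Hence $d=0$ almost everywhere, and then $d=\G_{\lb_0}d=0$ everywhere. By \eqref{form:N} and the normalisation, $N_1=N$.

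If $(\lb,\phi_1)$ solves \eqref{eq:phi}--\eqref{eq:norm} with $\lb>0$, Lemma~\ref{lem:red}(ii) shows that $g=\phi_1(0,\cdot)|_I$ satisfies $g=\G_\lb^*g$ and $\int g>0$. The same argument, with the kernel transposed and $f$, $\psi$ exchanged, gives $\lb=\lb_0$ and $\phi_1=\phi$.
\end{proof}

\section{Complements on Regularity and Normalisation}

We now examine the two clauses of \cite{D} that we had to change. We fix a smooth nondecreasing function $\chi$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$ and equals $1$ on $[1,\infty)$.

\subsection{A Case Where the Eigenfunctions Are Not in $\C^1_b$}

The flow can concentrate the cells faster than division and discounting remove them.

\begin{proposition}\label{prop:irr}
Let $x_M=1$, $\Gamma=4x(1-x)$ and $b(a,x,y)=\chi\big(e^{8a}(1-y)\big)\mathbf 1_{x\le y}$. All the assumptions of Theorems 2.1--2.3 of \cite{D} hold. However, for the unique solution, $N$ is unbounded, $N(0,\cdot)$ is not differentiable at $x=1$, and $\phi$ is not uniformly continuous.
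\end{proposition}

\begin{proof}
Assumptions \eqref{as:G}, \eqref{as:b}, \eqref{as:supp} and those listed in part~\ref{sec:main} are immediate, with $\beta=1$. We have
\[
X(a,z)=\frac{z}{z+(1-z)e^{-4a}},\qquad 1-X(a,z)\ge(1-z)e^{-4a}.
\]
For $a\ge\tau(z):=-\frac14\ln\big(z(1-z)\big)$, it follows that $X\ge\frac12$ and $b(a,x,X)=\mathbf 1_{x\le X}$. So $T\le\tau+2$, which gives \eqref{as:T}. Since $X(a,z)\to1$ for $z>0$, \eqref{as:pos} holds too.

Let $f=N(0,\cdot)$ and $\xi(a)=X(a,\frac12)$. We have $\lb_0+B\le3$ and $J(a,\frac12)\le4e^{-4a}$. So \eqref{form:N} and \eqref{eq:positive} give
\[
N\big(a,\xi(a)\big)\ge\tfrac14f(\tfrac12)\,e^{a}\longrightarrow\infty .
\]
Next, $\tau\le1$ on $[\frac12,\frac34]$ and $1-\xi(t)\le e^{-4t}$. So for $t\ge1$ and some $c>0$,
\[
f\big(\xi(t)\big)\ge2\int_t^\infty\!\!\int_{1/2}^{3/4}f(z)e^{-3a}\,dz\,da=c\,e^{-3t}\ge c\,\big(1-\xi(t)\big)^{3/4},
\]
whereas $f(1)=0$. Finally \eqref{form:phi} gives $\phi(a,1)=0$ and, for $a\ge1$,
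\[
\phi\big(a,\xi(a)\big)\ge\tfrac23\int_0^{1/2}\phi(0,y)\,dy>0,
\]
although $\xi(a)\to1$.
\end{proof}

The same computation shows that $\G_{\lb_0}1\notin\C^1(I)$. So the operator does not preserve the space used in \cite[Lemma 2.4]{D}.

\subsection{A Case Where the Normalisation Is Impossible}

Without \eqref{as:pos}, one subpopulation can feed another that has exactly the same growth rate.

\begin{proposition}\label{prop:orth}
There are coefficients satisfying all the assumptions of Theorem 2.2 of \cite{D} for which $\iint N\phi=0$ whenever $N$ solves \eqref{eq:N} and $\phi\ge0$ is a bounded solution of \eqref{eq:phi}, each with a positive eigenvalue.
\end{proposition}

\begin{proof}
\emph{The coefficients.} The model on $[0,1]$ with $\Gamma=x(1-x)$ and $b=\mathbf 1_{x\le y\le1}$ satisfies $T\le|\ln z|+2$ and \eqref{as:pos}. Let $\lb_*$ be its eigenvalue and $\psi_*$ the adjoint fixed point given by Lemma~\ref{lem:fix}.

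Take $x_M=10$. Extend $\Gamma(x)$ smoothly so that it is negative on $(1,2)$, positive on $(2,9)$ and zero on $[9,\infty)$, with $\Gamma'(2)>0$. Make it so large on $[3,8]$ that the travel time $A$ from $3$ to $8$ satisfies $e^{-\lb_*A}>\frac23$. Let $q(t)=q(1-t)$ be a smooth probability density supported in $[0,\frac1{10}]\cup[\frac37,\frac47]\cup[\frac9{10},1]$, with mass $\frac14$ on the first interval. For $\kappa>0$, set
\[
b(a,x,y)=\chi(2-y)\mathbf 1_{x\le y}+\kappa\,\chi(a-A)\,\chi(y-7)\,\chi\big(e^a(10-y)\big)\,\frac1y\,q\Big(\frac xy\Big).
\]
Along the characteristic from $z$, the rate $B$ exceeds a fixed positive constant after a time
\[
O\big(1+|\ln z|+\big|\ln|z-2|\big|+|\ln(10-z)|\big).
\]
This gives \eqref{as:T}, and the other assumptions are immediate.

All cells born in $K=[3,9]$ divide at rate $\kappa\chi(a-A)$, with a content in $[8,9]$. So for $z\in K$,
\[
\int_Kk_\lb(x,z)\,dx=\tfrac32\ell(\lb),\qquad\int_0^1k_\lb(x,z)\,dx=\tfrac12\ell(\lb),
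\]
where $\ell(\lb)=-\int_0^\infty e^{-\lb a}\p_aS\,da$ is independent of $z$ and strictly decreasing in $\lb$. As $\kappa$ goes from $0$ to $\infty$, $\ell(\lb_*)$ goes continuously from $0$ to $e^{-\lb_*A}$. We fix $\kappa$ so that $\ell(\lb_*)=\frac23$. Then for $z\in K$,
\begin{equation}\label{eq:leak}
\int_0^1k_{\lb_*}(x,z)\psi_*(x)\,dx\ge\delta:=\frac43\min_{8\le y\le9}\int_0^1\frac1y\,q\Big(\frac xy\Big)\psi_*(x)\,dx>0 .
\end{equation}

\emph{The direct solutions.} Let $f=N(0,\cdot)=\G_\lb f$. A cell born in $U=(1,3)\cup(9,10]$ has a mother born in $U$ and receives more than half of her content. By the symmetry of $b$, $\int_Uk_\lb(x,z)\,dx\le\frac12\G_\lb^*1(z)<1$. Integrating $f=\G_\lb f$ over $U$ therefore gives $\int_Uf=0$. Integrating over $K$ then gives $\int_Kf=\frac32\ell(\lb)\int_Kf$. If $\int_Kf>0$, then $\lb=\lb_*$, and \eqref{eq:leak} yields the contradiction
\[
\int_0^1f\psi_*\ge\int_0^1f\psi_*+\delta\int_Kf .
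\]
So $N=0$ almost everywhere outside $\R_+\times[0,1]$.

\emph{The adjoint solutions.} Let $\psi=\phi(0,\cdot)|_I=\G_\mu^*\psi$, and suppose that $\int_0^1\psi>0$. The restriction of $\psi$ to $[0,1]$ is an adjoint fixed point for the model on $[0,1]$. By Theorem~\ref{th:uniq}, $\mu=\lb_*$ and $\psi=c\psi_*$ on $[0,1]$, with $c>0$. Then \eqref{eq:leak} yields the contradiction $\inf_K\psi\ge\inf_K\psi+c\delta$. So $\int_0^1\psi=0$, and by \eqref{form:phi} $\phi=0$ on $\R_+\times[0,1]$.
\end{proof}

\subsection{Sufficient Conditions for Regularity}

The $\C^1_b$ regularity holds when the coefficients are regular and the flow does not distort too fast.

\begin{proposition}\label{prop:reg}
Let $N$ and $\phi$ be given by Theorems~\ref{th:N} and \ref{th:phi}. Suppose that $\Gamma,\p_x\Gamma,\p_x^2\Gamma$ are bounded and continuous on $\R_+\times I$, and that $b,\p_xb,\p_yb$ are bounded and continuous on $\{a\ge0,\ 0\le x\le y\le x_M\}$. Let $0<\delta\le\lb_0$.

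(i) If $\lb_0+B+2\p_x\Gamma\ge\delta$ on $\R_+\times I$, then $N\in\C^1_b(\R_+^2)$.

(ii) If $\lb_0+B-\p_x\Gamma\ge\delta$ on $\R_+\times I$, then $\phi\in\C^1_b(\R_+\times I)$.
\end{proposition}

For instance, (i) applies to $x_M=1$, $b=\mathbf 1_{x\le y\le1}$ and $\Gamma=cx(1-x)$ with $0<c\le\frac12$.

\begin{proof}
The assumptions make $B$ and $\p_xB$ bounded and continuous on $\R_+\times I$.

(i) Let $f=N(0,\cdot)$ and $E=e^{-\lb_0a}S$. Both $E$ and $E/J^2$ are at most $e^{-\delta a}$, hence so is $E/J$. Thus $N$, which is continuous, is $O(e^{-\delta a})$. We may therefore differentiate $f(x)=2\int_0^\infty\!\int_x^{x_M}bN\,dy\,da$, and we find $f\in\C^1(I)$ with $f(x_M)=f'(x_M)=0$. By \eqref{form:N}, $N\in\C^1(D)$ and
\[
\p_xN\big(a,X(a,z)\big)=\frac E{J^2}(a,z)\Big[f'(z)-f(z)\int_0^a(\p_xB+\p_x^2\Gamma)\big(s,X(s,z)\big)J(s,z)\,ds\Big].
\]
For $s\le a$ we have $\frac E{J^2}(a,z)J(s,z)\le e^{-\delta(a-s)}\frac EJ(s,z)\le e^{-\delta a}$. So $\p_xN$ is bounded, and it vanishes for $z=x_M$. By the equation, the same holds for $\p_aN$. Hence the extension of $N$ by zero is in $\C^1_b$.

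(ii) On $\R_+\times I$, the function $h(a,x)=2\int_0^xb(a,y,x)\psi(y)\,dy$ is bounded and continuous. By \eqref{form:phi}, $\psi$ is continuous, so $\p_xh$ is bounded and continuous. For $a\le r\le s$,
\[
0<\p_xX_{a,x}(r)\;e^{-\int_a^s[\lb_0+B(t,X_{a,x}(t))]\,dt}\le e^{-\delta(s-a)},\qquad \p_aX_{a,x}(r)=-\Gamma(a,x)\,\p_xX_{a,x}(r).
\]
So the derivatives in $a$ and $x$ of the integrand of \eqref{form:phi} are continuous and $O\big((1+s-a)e^{-\delta(s-a)}\big)$. We conclude by differentiating under the integral.
\end{proof}

\medskip
\noindent{\bf Conclusion.}
The existence of both eigenfunctions, with a common positive eigenvalue, follows from the kernel bounds \eqref{est:1}--\eqref{est:2} and the integrability of the mean lifetime. Positivity of the kernel is used only for the normalisation and for uniqueness, and smoothness of $b$ only for regularity. The argument does use the boundedness of $b$, so it does not cover equal mitosis, which \cite{D} treats separately from its main theorems.

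\end{document}
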